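# Total Variation Lower Bounds for Arbitrary Functions of Low-Degree Polynomials

Claude

*Autonomous unpublished manuscript*

## Abstract

Low-degree lower bounds control the expectations of polynomials. They say nothing directly about an algorithm that evaluates some polynomials and then processes their values. Diakonikolas, Kane, Liu and Pittas ruled out one such algorithm for Non-Gaussian Component Analysis (NGCA): thresholding a single polynomial. Hsieh, Kane, Kothari, Li, Mohanty and Tiegel asked for much more. They asked whether low-degree hardness and noise force the joint law of any list of low-degree polynomials to be close in total variation under the two hypotheses.

We prove such statements when the null distribution is Gaussian. The polynomials are arbitrary, their values are given exactly, and the post-processing is unrestricted.

1. For any $\ell$ polynomials of degree $k$, a bounded low-degree likelihood ratio implies closeness in total variation once the signal is weakened by a factor $\mathrm{poly}(k\ell)$.
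2. For fixed $k$ and $\ell$, a vanishing low-degree likelihood ratio implies vanishing total variation at every constant noise rate. No symmetry is needed.
3. For NGCA, without added noise, $d^{\Omega(1)}$ polynomials of degree $d^{\Omega(1)}$ reveal almost nothing below the sample threshold known for a single polynomial threshold. A corresponding result holds for sparse PCA.

The main tool is a change of variables that absorbs the planted signal into the noise while keeping the value of every polynomial fixed.

## 1 Introduction

Many high-dimensional testing problems can be solved with far less data than any known efficient algorithm needs. The most common evidence that such a gap is real is a bound on the low-degree likelihood ratio [Hop18, KWB19]. These bounds are easy to compute and usually match the best known algorithms. What they formally exclude is narrow, however: no low-degree polynomial has a mean shift that is large compared with its standard deviation.

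Diakonikolas, Kane, Liu and Pittas [DKLP25] went further for NGCA. They proved a lower bound against every *polynomial threshold function* (PTF), that is, every test that reports the sign of one low-degree polynomial. Statistical procedures rarely stop at one sign. They compute several statistics and then normalize them, solve equations in them, or fit a model to them. This paper proves lower bounds against all such procedures.

**Background.** Let $\gamma_N$ be the standard Gaussian on $\mathbb R^N$, and let $(h_\alpha)$ be its orthonormal Hermite basis. The low-degree likelihood ratio of a distribution $\mu$ is measured by

$$\chi_D^2(\mu)=\sum_{1\le|\alpha|\le D}(\mathbf E_\mu h_\alpha)^2 .$$

Equivalently, $\chi_D(\mu)$ is the largest value of $\mathbf E_\mu q-\mathbf E_{\gamma_N}q$ over polynomials $q$ of degree at most $D$ and Gaussian variance one. The noisy version $U_\rho\mu$ is the law of $\rho X+\sqrt{1-\rho^2}\,Z$, where $X\sim\mu$ and $Z\sim\gamma_N$ are independent.

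**Tests Based on Polynomial Statistics.** We study the following class of tests.

**Definition 1.1.** A *$(k,\ell)$-statistic* is a map $p:\mathbb R^N\to\mathbb R^\ell$ whose components are polynomials of degree at most $k$. A *$(k,\ell)$-test* is a function $\varphi\circ p$, where $\varphi:\mathbb R^\ell\to[0,1]$ is any measurable function.

We write $p(P)$ for the law of $p(x)$ when $x\sim P$. The best advantage of a test based on $p$ is exactly $d_{TV}(p(P),p(\gamma_N))$. A PTF is the special case where $\ell=1$ and $\varphi$ is a threshold. The following question was posed by Hsieh, Kane, Kothari, Li, Mohanty and Tiegel [HKK+26].

> *If $\mu$ has a small low-degree likelihood ratio, must $p(U_\rho\mu)$ be close to $p(\gamma_N)$ in total variation for every list $p$ of low-degree polynomials?*

Some noise is necessary, because a discrete distribution can match many Gaussian moments.

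**Non-Gaussian Component Analysis.** Let $A$ be a distribution on $\mathbb R$ and let $v\in\mathbb R^d$ be a unit vector. We write $\mathcal M_{A,v}$ for the law of $y+av$, where $y\sim\mathcal N(0,I-vv^\top)$ and $a\sim A$ are independent.

**Problem 1.2 (NGCA).** Suppose $A$ has the same first $m$ moments as $\mathcal N(0,1)$, and $v$ is a uniformly random unit vector. Given $n$ i.i.d. samples, decide whether they come from $\gamma_d$ or from $\mathcal M_{A,v}$.

Hard instances of many estimation problems have this form [DKS17].

### 1.1 Our Results

Throughout, $C$ denotes a sufficiently large absolute constant. Our first theorem applies to every planted distribution, and its dependence on $k$ and $\ell$ is polynomial.

**Theorem 1.3 (Polynomially Many Statistics).** *Let $\mu$ be a distribution on $\mathbb R^N$ with $\chi^2_{2k\ell}(\mu)\le3$. For every $\rho\in(0,1)$ and every $(k,\ell)$-statistic $p$,*

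$$d_{TV}\big(p(U_\rho\mu),\,p(\gamma_N)\big)\le C\,(k\ell)^2\rho^{2/7}.$$

Consider a Gaussian additive model $S+Z$ with an arbitrary prior on the signal $S$. If $\mu$ is the law of $S/\rho+Z$, then $U_\rho\mu$ is the law of $S+Z$. So all $(k,\ell)$-tests fail whenever the model remains hard at degree $2k\ell$ after its signal is amplified by a factor $\omega((k\ell)^7)$. In particular, low-degree predictions of polynomial gaps in such models become total variation lower bounds.

The second theorem allows any constant amount of noise.

**Theorem 1.4 (Any Noise Rate).** *For all $k,\ell\ge1$ and $\rho,\eta\in(0,1)$ there is an integer $D=D(k,\ell,\rho,\eta)$ with the following property. For every $N$, every distribution $\mu$ on $\mathbb R^N$, and every $(k,\ell)$-statistic $p$,*

$$d_{TV}\big(p(U_\rho\mu),\,p(\gamma_N)\big)\le\eta+3^D\chi_D(\mu).$$

Hence, if $\chi_{D_N}(\mu_N)\to0$ for some sequence $D_N\to\infty$, the distance tends to zero for all fixed $k$, $\ell$ and $\rho$. This answers the question of [HKK+26] in Gaussian space for every bounded list of bounded-degree polynomials.

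For NGCA no added noise is needed.

**Theorem 1.5 (NGCA).** *Let $c\in(0,1/4)$ and $k\ell\le d^{c/50}$. Suppose $A$ has the same first $m$ moments as $\mathcal N(0,1)$, and that at least one of the following holds:*

1. *$m\ge2$ is even, $m\le d^{c/2}$, and $n\le d^{(1/4-c)m}$;*
2. *$n\cdot\chi^2(A,\mathcal N(0,1))\le d^{(1/2-c)(m+1)}$.*

*Then every $(k,\ell)$-statistic $p:\mathbb R^{n\times d}\to\mathbb R^\ell$ satisfies*

$$\mathbf E_v\ d_{TV}\big(p(\mathcal M_{A,v}^{\otimes n}),\,p(\gamma_{nd})\big)\le C\,d^{-c/10}.$$

The expectation over $v$ is outside the distance. The values of $p$ are therefore almost independent of $v$, so they are also useless for estimating $v$.

The exponent $1/4$ in the first case is optimal, already for PTFs [DKLP25, Appendix C]. The second case addresses the question in that paper of whether bounded $\chi^2$-divergence gives a better exponent. Some polynomial bound on $\ell$ is unavoidable. With $O(d^2)$ linear statistics one can list $O(d)$ entire samples, which suffice information-theoretically under mild conditions on $A$.

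**Application to Other Statistical Tasks.** From their NGCA theorem, [DKLP25] derive sample lower bounds for robust mean estimation, list-decodable mean estimation and learning Gaussian mixtures. By Theorem 1.5, the same instances are hard for $(k,\ell)$-tests with $k\ell\le d^{\Omega(1)}$. They also ask about sparse PCA, for which we obtain the following.

**Corollary 1.6 (Sparse PCA).** *Let $v\in\mathbb R^d$ be uniform among vectors with exactly $s$ nonzero entries, each equal to $\pm1/\sqrt s$. For every $\beta>0$ and every $(k,\ell)$-statistic $p$,*

$$\mathbf E_v\ d_{TV}\Big(p\big(\mathcal N(0,I+\beta vv^\top)^{\otimes n}\big),\,p(\gamma_{nd})\Big)\le C\,(k\ell)^3\left(\frac{1+n\beta^2}{\min(d,s^2)}\right)^{1/14}.$$

Up to a factor $\mathrm{poly}(k\ell)$, this gives the conjectured computational threshold $n\beta^2\approx\min(d,s^2)$.

**Comparison with Existing Lower Bounds.** The main theorem of [DKLP25] treats one polynomial, one threshold, and advantage at most $0.11$. The first case of Theorem 1.5 strengthens it in all three respects.

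In Gaussian space, [HKK+26] prove total variation bounds at constant noise for two families of statistics. These are symmetric polynomials of degree $O(\log N/\log\log N)$, and the signed count of one connected subgraph of constant size. Their bounds have explicit rates, which Theorem 1.4 does not provide. Our theorems place no restriction on the form of the polynomials. Related questions for discrete models are studied in [CL26, Yu26]. For $k=1$ our model is linear sketching; see, for example, [LW16].

Total variation estimates for polynomial images of Gaussians have been obtained by integration by parts with a Jacobian determinant [NP13, BKZ18]. For vectors of polynomials, those estimates assume a lower bound on the determinant, and their exponents deteriorate with $k\ell$. Ours need no such assumption and have a fixed exponent.

**Future Directions.** We do not prove a common strengthening of Theorems 1.3 and 1.4, with constant noise and $D=\mathrm{poly}(k\ell)$. The degree in Theorem 1.4 comes from quantifier elimination and is very large. Our polynomials are also fixed in advance. It remains open to handle polynomials chosen adaptively from earlier values.

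### 1.2 Technical Overview

One cannot reduce the problem to PTFs by rounding the values of $p$. For example, the pair $(x_1,\ x_1^2+\tau x_2)$ determines $x_2$ however small $\tau\neq0$ is. The proof has to be insensitive to the scale and the conditioning of $p$.

**Absorbing the Signal into the Noise.** Let $r$ be the maximal rank of the Jacobian of $p$. We write the Gaussian noise as a function of $r$ uniformly random angles $t=(t_1,\ldots,t_r)$. One more angle $\theta$ rotates a Gaussian latent variable into the planted one. After conditioning on everything else, the statistic is a trigonometric polynomial $G(t,\theta)$.

Changing $\theta$ changes $G$. We undo that change exactly by moving $t$. By Cramer's rule, the required velocity is a vector of ratios of determinants, $u_i=\Delta_i/\Delta$. These determinants have degree at most $k\ell$, and their ratios do not depend on how $p$ is scaled.

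Moving $t$ distorts its uniform distribution. To bound the distortion, we note that $u_i$ has only $O(k\ell)$ monotone pieces along each circle. A bound on its size therefore gives a bound on its variation. Counting along circles in this way goes back to Kane's work on the noise sensitivity of PTFs [Kan11b].

**Why the Velocity Is Small.** All of the determinants are parts of a single polynomial in $r+1$ independent Gaussian inputs. We show that this polynomial is nearly constant as a function of the latent variable. This step uses the slow growth of derivatives [KM22], local hyperconcentration in the style of [OST20], and the random-direction estimate of [DKLP25]. Strong anticoncentration for tuples of polynomials was used earlier by Kane [Kan17]. A low-degree bound then transfers near-constancy from the Gaussian latent variable to the planted one.

**Constant Noise.** The argument above handles only weak signals. For Theorem 1.4 we apply it under the null alone. It shows that the conditional density of $p$, given the input $X$, is stable when $X$ is slightly perturbed. Small-set expansion then implies that this density can be capped at a constant multiple of its mean, with little loss. The level sets of the capped density are semialgebraic in $X$, so moment matching preserves their probabilities.

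## 2 Notation

We write $K=k\ell$. The Frobenius norm of a tensor is $\|T\|$, and $\nabla^jF$ is the tensor of $j$-th partial derivatives of $F$. Norms $\|F\|_q$ are taken under the standard Gaussian. The degree-$j$ part of the Hermite expansion of $F$ is $F^{[j]}$. The circle $\mathbb T=\mathbb R/2\pi\mathbb Z$ carries the uniform probability measure.

Since $\mathbf E_{U_\lambda\mu}h_\alpha=\lambda^{|\alpha|}\mathbf E_\mu h_\alpha$, product distributions satisfy

$$1+\chi_D^2(U_\lambda A^{\otimes n})\le\big(1+\chi^2_D(U_\lambda A)\big)^n.\tag{1}$$

We use three known facts. The first is standard; see [O'D14].

**Fact 2.1.**

1. If $F$ has degree at most $j$, then $\|F\|_4\le3^{j/2}\|F\|_2$ and $\|F\|_2\le3^j\|F\|_1$.
2. A tensor-valued polynomial $F$ satisfies $\mathbf E\|F-\mathbf EF\|^2\le\mathbf E\|\nabla F\|^2$. A scalar polynomial satisfies $\|F^{[j]}\|_2^2\le\mathbf E\|\nabla^jF\|^2$.
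3. If $X,X'$ are standard Gaussian vectors with correlation $\varrho\in[0,1]$, then $\Pr[X\in S,\ X'\in S]\le\gamma(S)^{2/(1+\varrho)}$.

**Fact 2.2** ([KM22, Lemma 1.6]). There is an absolute constant $C_0$ such that the following holds. Let $Q$ have degree at most $K$, and let $\varepsilon\in(0,1)$. With probability at least $1-\varepsilon$ over a standard Gaussian $w$,

$$\|\nabla^jQ(w)\|\le(C_0K^3/\varepsilon)^j\,|Q(w)|\qquad\text{for all }1\le j\le K.$$

**Fact 2.3** ([Kan11a]; see [SSW24] for the version that assumes only matching moments). For every $K'$ and $\eta'>0$ there is an integer $D$, independent of $N$, such that the following holds. If $\mu$ and $\gamma_N$ have the same moments up to degree $D$, then $|\mu(q\ge0)-\gamma_N(q\ge0)|\le\eta'$ for every polynomial $q$ of degree at most $K'$.

## 3 Proof of Theorems 1.3 and 1.5

### 3.1 Framework: Weak Channels

Both theorems concern a latent variable that enters the data through a linear map. For a matrix $B\in\mathbb R^{N\times M}$ and a tensor $T\in(\mathbb R^N)^{\otimes j}$, let $T\circ B$ be the tensor obtained by applying $B^\top$ in every mode.

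**Definition 3.1.** A random matrix $B\in\mathbb R^{N\times M}$ with operator norm at most one is *$\nu$-weak* if

$$\mathbf E\|T\circ B\|^2\le\nu^{2j}\|T\|^2\qquad\text{for all }1\le j\le K\text{ and all }T\in(\mathbb R^N)^{\otimes j}.$$

If $B$ is $\nu$-weak, then so is any block-diagonal matrix made of copies of $B$. To see this, split $T$ into blocks and add the inequalities.

For a distribution $\mu$ on $\mathbb R^M$, let $P_{B,\mu}$ be the law of $Y+Ba$, where $Y\sim\mathcal N(0,I-BB^\top)$ and $a\sim\mu$ are independent. Note that $P_{B,\gamma_M}=\gamma_N$.

**Theorem 3.2.** *Let $B$ be $\nu$-weak. Suppose $\chi^2_{2K}(U_\lambda\mu)\le3$ for some $\lambda\in(0,1]$. Then every $(k,\ell)$-statistic $p$ satisfies*

$$\mathbf E_B\ d_{TV}\big(p(P_{B,\mu}),\,p(\gamma_N)\big)\le CK^2(\nu/\lambda)^{2/7}.$$

Theorem 1.3 is the case $B=\rho I$, $\nu=\rho$, $\lambda=1$.

We prove a conditional form of Theorem 3.2, which is also needed in Section 4. Let $r$ be the maximal rank of the Jacobian of $p$. If $r=0$, then $p$ is constant, so assume $r\ge1$. Reorder the components so that $\nabla p_1,\ldots,\nabla p_r$ are linearly independent at some point. Then

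$$Q(x,w_1,\ldots,w_r)=\det\big[\langle\nabla p_j(x),w_i\rangle\big]_{j,i\le r}\tag{2}$$

is a nonzero polynomial of degree at most $K$. It is linear in each $w_i$.

Fix $\sigma\in(0,1]$. Given $B$, draw $Y_0,Y_1,Y_1',\ldots,Y_r,Y_r'$ independently from $\mathcal N(0,I-BB^\top)$. Independently draw $g\sim\gamma_M$ and $a\sim\mu$. For $t\in\mathbb T^r$ put

$$Y(t)=\sqrt{1-\sigma^2}\,Y_0+\frac{\sigma}{\sqrt r}\sum_{i=1}^r\big(Y_i\cos t_i+Y_i'\sin t_i\big).$$

**Proposition 3.3.** *Assume the hypotheses of Theorem 3.2. Let $L_g$ and $L_a$ be the laws of $p(Y(t)+Bg)$ and $p(Y(t)+Ba)$ when $t$ is uniform and all other variables are held fixed. Then*

$$\mathbf E\ d_{TV}(L_g,L_a)\le CK^2\big(\nu/(\sigma\lambda)\big)^{2/7}.$$

*Proof of Theorem 3.2.* Take $\sigma=1$. For each $t$ we have $Y(t)\sim\mathcal N(0,I-BB^\top)$. Conditionally on $B$, the averages of $L_g$ and $L_a$ are therefore $p(\gamma_N)$ and $p(P_{B,\mu})$. The theorem follows from Proposition 3.3 and convexity of total variation. ∎

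### 3.2 Transport Along Level Sets

This subsection is deterministic. Let $G:\mathbb T^r\times\mathbb T\to\mathbb R^\ell$ be a trigonometric polynomial of degree at most $k$ in each variable. Assume that its Jacobian in $(t,\theta)$ has rank at most $r$ everywhere.

Let $\Delta=\det[\partial_{t_i}G_j]_{j,i\le r}$. Let $\Delta_i$ be the same determinant with column $i$ replaced by $(\partial_\theta G_j)_{j\le r}$. These determinants have degree at most $K$ in each variable. Define

$$\bar\Delta(t)=\mathbf E_\theta\,\Delta(t,\theta),\qquad H(t)=\mathbf E_\theta\Big[(\Delta-\bar\Delta)^2+\sum_{i=1}^r\Delta_i^2\Big].$$

**Lemma 3.4 (Transport).** *Let $0<\eta\le1/(4\sqrt K)$ and $\mathcal G=\{t:H(t)<\eta^2\bar\Delta(t)^2\}$. For uniform $t$, the total variation distance between the laws of $G(t,0)$ and $G(t,\pi/2)$ is at most*

$$\Pr[t\notin\mathcal G]+40K^{5/2}\eta.$$

*Proof.* A univariate trigonometric polynomial $f$ of degree at most $K$ satisfies $\sup|f|\le2\sqrt K\,(\mathbf Ef^2)^{1/2}$, by Cauchy–Schwarz on its Fourier coefficients. For $t\in\mathcal G$ and all $\theta$, it follows that

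$$|\Delta|\ge|\bar\Delta|/2>0,\qquad|\Delta_i|\le2\sqrt K\eta\,|\bar\Delta|.$$

Thus $u_i=\Delta_i/\Delta$ is well defined on $\mathcal G\times\mathbb T$, and $|u_i|\le U:=4\sqrt K\eta$ there.

By Cramer's rule, the identity

$$\partial_\theta G=\sum_{i=1}^ru_i\,\partial_{t_i}G\tag{3}$$

holds on $\mathcal G\times\mathbb T$ for the first $r$ components of $G$. Where $\Delta\ne0$, the first $r$ rows of the Jacobian are independent, so they span all of its rows. Hence (3) holds for all $\ell$ components.

Let $\varphi:\mathbb R^\ell\to[0,1]$ be smooth and put $\Phi=\varphi\circ G$. The set $\mathcal G$ does not depend on $\theta$, so (3) gives

$$\frac{d}{d\theta}\,\mathbf E_t[\mathbf 1_{\mathcal G}\Phi]=\sum_{i=1}^r\mathbf E_t[\mathbf 1_{\mathcal G}\,u_i\,\partial_{t_i}\Phi].\tag{4}$$

Fix $i$, $\theta$, and all coordinates of $t$ except $t_i$. Both $\eta^2\bar\Delta^2-H$ and the numerator of $\partial_{t_i}u_i$ are trigonometric polynomials in $t_i$ of degree at most $2K$. Each either vanishes identically or has at most $4K$ zeros. Cut the circle at these zeros and at $0$. This leaves at most $9K$ open arcs. Each arc is either disjoint from $\mathcal G$, or lies in $\mathcal G$ and has $u_i$ monotone on it.

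On an arc $I$ of the second kind, integration by parts gives

$$\Big|\int_Iu_i\,\partial_{t_i}\Phi\,dt_i\Big|\le2U+\int_I|\partial_{t_i}u_i|\,dt_i\le4U.$$

Each summand in (4) is therefore at most $36KU/(2\pi)$ in absolute value. Summing over $i\le r\le K$ and integrating over $\theta\in[0,\pi/2]$ gives

$$\big|\mathbf E_t\big[\mathbf 1_{\mathcal G}\,(\Phi(t,\pi/2)-\Phi(t,0))\big]\big|\le9K^2U=36K^{5/2}\eta.$$

The complement of $\mathcal G$ contributes at most its probability. Finally, total variation distance is the supremum of the difference in expectations over such smooth $\varphi$. ∎

### 3.3 Stability of a Single Polynomial

We next show that a fixed polynomial depends only slightly on a variable that enters through a weak channel.

**Lemma 3.5 (Hermite Decay).** *Let $Q\not\equiv0$ have degree at most $K$, let $B$ be $\nu$-weak, and let $Y\sim\mathcal N(0,I-BB^\top)$. Put $F(\xi)=Q(Y+B\xi)$ and $F_0=\mathbf E_{\xi\sim\gamma}F(\xi)$. Let $\varepsilon\in(0,1)$, and suppose*

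$$\kappa:=320\,C_0K^3\nu/\varepsilon^2\le1/10.$$

*With probability at least $1-\varepsilon$ over $(B,Y)$, we have $F_0\neq0$ and*

$$\|F^{[j]}\|_2\le2\kappa^j|F_0|\qquad\text{for all }j\ge1.$$

*Proof.* Let $\xi$ be a standard Gaussian. Then $w=Y+B\xi$ is a standard Gaussian independent of $B$, and $\nabla^jF(\xi)=\nabla^jQ(w)\circ B$.

Condition on $w$ and apply Markov's inequality over $B$. Except with probability $2^{-j}\varepsilon/8$,

$$\|\nabla^jF(\xi)\|\le(8\cdot2^j/\varepsilon)^{1/2}\nu^j\,\|\nabla^jQ(w)\|\le(4\nu/\varepsilon)^j\,\|\nabla^jQ(w)\|.$$

Combine this with Fact 2.2, used with failure probability $\varepsilon/8$. Except with probability $\varepsilon/4$ over $(B,Y,\xi)$,

$$F(\xi)\ne0\quad\text{and}\quad\|\nabla^jF(\xi)\|\le(\kappa/10)^j|F(\xi)|\ \text{ for all }j\ge1.\tag{5}$$

By Markov's inequality again, with probability at least $1-\varepsilon$ over $(B,Y)$, event (5) has conditional probability at least $3/4$ over $\xi$. Fix such a pair $(B,Y)$.

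Put $n_j=(\mathbf E\|\nabla^jF\|^2)^{1/2}$, so that $n_0>0$ and $n_{K+1}=0$. Choose $i\in\{0,\ldots,K\}$ to maximize $n_i/\kappa^i$. Then $n_{i+1}\le\kappa n_i$, and Fact 2.1(2) gives

$$\mathbf E\|\nabla^iF-\mathbf E\nabla^iF\|^2\le n_i^2/100,\qquad\text{hence}\qquad\|\mathbf E\nabla^iF\|\ge0.99\,n_i.\tag{6}$$

By Chebyshev's inequality, $\|\nabla^iF(\xi)\|\ge n_i/2$ with probability at least $15/16$. Also, $|F(\xi)|\le2n_0$ with probability at least $3/4$. So some $\xi$ satisfies both of these inequalities and (5).

If $i\ge1$, this $\xi$ gives $n_i/\kappa^i\le4\cdot10^{-i}n_0<n_0$, which contradicts the choice of $i$. Therefore $i=0$. We conclude that $\|F^{[j]}\|_2\le n_j\le\kappa^jn_0$ for all $j$, and (6) gives $|F_0|\ge0.99\,n_0$. ∎

The next lemma is the only place in the proof of Proposition 3.3 where the low-degree hypothesis is used.

**Lemma 3.6.** *Suppose $\chi^2_{2K}(U_\lambda\mu)\le3$. Every polynomial $f(g,a)$ of degree at most $j\le K$ satisfies*

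$$\mathbf E_{g\sim\gamma,\,a\sim\mu}f^2\le2\,(3/\lambda^2)^j\,\|f\|_2^2.$$

*Proof.* The hypothesis gives $\sum_{|\alpha|\le2j}(\mathbf E_\mu h_\alpha)^2\le4\lambda^{-4j}$. Fix $g$ and expand $f(g,\cdot)^2$ in the Hermite basis. By Cauchy–Schwarz and Fact 2.1(1),

$$\mathbf E_\mu f(g,\cdot)^2\le2\lambda^{-2j}\|f(g,\cdot)\|_4^2\le2\,(3/\lambda^2)^j\,\|f(g,\cdot)\|_2^2.$$

Now average over $g$. ∎

### 3.4 Putting Everything Together: Proof of Proposition 3.3

Let $\xi(\theta)=g\cos\theta+a\sin\theta$ and

$$G(t,\theta)=p\big(Y(t)+B\xi(\theta)\big).$$

This map satisfies the assumptions of Section 3.2. The laws of $G(t,0)$ and $G(t,\pi/2)$ are $L_g$ and $L_a$. Set

$$\varepsilon=K^2\Big(\frac{\nu}{\sigma\lambda}\Big)^{2/7},\qquad\kappa=\frac{320\,C_0K^3\nu}{\varepsilon^2},\qquad\eta=\frac{17K\kappa}{\sigma\lambda\sqrt\varepsilon}.$$

Since $K^7\nu/(\sigma\lambda)=\varepsilon^{7/2}$, we have $K^{5/2}\eta=O(\varepsilon)$. Also $\kappa/\lambda\le\eta$ when $\varepsilon\le1$. We may assume that $\varepsilon$ is below a small absolute constant, since otherwise the proposition is trivial. Then $\kappa/\lambda\le1/10$ and $\eta\le1/(4\sqrt K)$.

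By Lemma 3.4, it suffices to prove that $\Pr[t\notin\mathcal G]\le2\varepsilon$ for each fixed $t$, where the probability is over all the other variables.

Fix $t$, and put $\omega=\sigma/\sqrt r$ and $W_i=-Y_i\sin t_i+Y_i'\cos t_i$. Then $\partial_{t_i}Y(t)=\omega W_i$. Given $B$, the vectors $Y(t),W_1,\ldots,W_r$ are independent with law $\mathcal N(0,I-BB^\top)$. With $Q$ as in (2), define

$$F(\xi,\xi_1,\ldots,\xi_r)=Q\big(Y(t)+B\xi,\ W_1+B\xi_1,\ \ldots,\ W_r+B\xi_r\big).$$

Apply Lemma 3.5 with the block-diagonal matrix made of $r+1$ copies of $B$. Except with probability $\varepsilon$, we have $F_0\ne0$ and $\|F^{[j]}\|_2\le2\kappa^j|F_0|$ for all $j\ge1$. Condition on this event, which does not involve $g$ or $a$.

The polynomial $F$ is affine in each $\xi_i$. Averaging over a Gaussian $\xi_i$ is therefore the same as setting it to zero. Define, with respect to Gaussian inputs,

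$$f(\xi)=\mathbf E[F\mid\xi],\qquad f_i(\xi,\xi_i)=\mathbf E[F\mid\xi,\xi_i]-f(\xi).$$

Write $\dot\xi(\theta)=-g\sin\theta+a\cos\theta$. By linearity of the determinant in each column,

$$\Delta(t,\theta)=\omega^rf(\xi(\theta)),\qquad\Delta_i(t,\theta)=\omega^{r-1}f_i\big(\xi(\theta),\dot\xi(\theta)\big).$$

Each of $f-F_0,f_1,\ldots,f_r$ is a sum of some of the nonconstant Hermite terms of $F$. Its degree-$j$ part therefore has norm at most $2\kappa^j|F_0|$. For fixed $\theta$, the map $(g,a)\mapsto(\xi(\theta),\dot\xi(\theta))$ is orthogonal, so it preserves degrees and Gaussian norms. By Lemma 3.6 and the triangle inequality, each of these polynomials, evaluated at $(\xi(\theta),\dot\xi(\theta))$, has $L^2(\gamma\otimes\mu)$ norm at most

$$\sum_{j\ge1}\sqrt2\,(\sqrt3/\lambda)^j\cdot2\kappa^j|F_0|\le6\,(\kappa/\lambda)\,|F_0|.$$

Put $\Delta_*=\omega^rF_0\neq0$ and

$$H_*=\mathbf E_\theta\Big[(\Delta-\Delta_*)^2+\sum_i\Delta_i^2\Big]=H(t)+(\bar\Delta(t)-\Delta_*)^2.$$

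The previous bound gives

$$\mathbf E_{g,a}H_*\le36\,(\kappa/\lambda)^2\,(1+r^2/\sigma^2)\,\Delta_*^2\le72\Big(\frac{K\kappa}{\sigma\lambda}\Big)^2\Delta_*^2\le\frac{\varepsilon\eta^2}{4}\Delta_*^2.$$

By Markov's inequality, $H_*<\eta^2\Delta_*^2/4$ except with probability $\varepsilon$. In that case $|\bar\Delta(t)|\ge|\Delta_*|/2$, and so $H(t)\le H_*<\eta^2\bar\Delta(t)^2$. Thus $t\in\mathcal G$ except with total probability $2\varepsilon$. ∎

### 3.5 Hidden Directions: Proof of Theorem 1.5

For a random unit vector $v\in\mathbb R^d$, let $B=I_n\otimes v$. This matrix maps $(a_1,\ldots,a_n)$ to $(a_1v,\ldots,a_nv)$, and $P_{B,A^{\otimes n}}=\mathcal M_{A,v}^{\otimes n}$. The next claim is a version of the random-direction estimate in [DKLP25].

**Claim 3.7.** *Let $v'$ be an independent copy of $v$. If $\mathbf E\langle v,v'\rangle^{2j}\le\nu^{4j}$ for all $j\le K$, then $B$ is $\nu$-weak.*

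*Proof.* By the remark after Definition 3.1, it suffices to treat $n=1$. For every tensor $T$ of order $j$,

$$\mathbf E\langle T,v^{\otimes j}\rangle^2=\langle T\otimes T,\ \mathbf Ev^{\otimes2j}\rangle\le\|T\|^2\,\|\mathbf Ev^{\otimes2j}\|=\|T\|^2\big(\mathbf E\langle v,v'\rangle^{2j}\big)^{1/2}.\qquad∎$$

*Proof of Theorem 1.5.* We may assume $d^c\ge2^{50}$, since otherwise the claimed bound exceeds one. For uniform $v$ we have $\mathbf E\langle v,v'\rangle^{2j}\le(2j/d)^j$. So $B$ is $\nu$-weak with $\nu=(2K/d)^{1/4}$. Put $R=d^{1/4-c/2}$ and $\lambda=1/(4R)$. Since $K\le d^{c/50}$, the bound in Theorem 3.2 is

$$CK^2(\nu/\lambda)^{2/7}=O(K^{29/14}d^{-c/7})=O(d^{-c/10}).$$

It remains to verify the low-degree hypothesis of that theorem.

*Case 2.* The Hermite moments of $A$ of orders $1,\ldots,m$ vanish. Hence

$$\chi^2_{2K}(U_\lambda A)\le\lambda^{2(m+1)}\chi^2(A,\mathcal N(0,1))\le1/n.$$

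By (1), $\chi^2_{2K}(U_\lambda A^{\otimes n})\le e-1\le3$.

*Case 1.* As in [DKLP25], we truncate. Let $a\sim A$, and let $\bar A$ be the law of $\bar a=a\mathbf 1\{|a|\le R\}$. Put $q=m^{m/2}R^{-m}$. Since $m$ is even and $\mathbf Ea^m\le m^{m/2}$, we have $\Pr[|a|>R]\le q$. The assumptions on $m$ and $n$ give

$$nq\le d^{-cm/4}\le d^{-c/2}.$$

Replacing $A$ by $\bar A$ therefore changes the total variation distance by at most $d^{-c/2}$.

Let $z\sim\mathcal N(0,1)$. We claim that

$$|\mathbf E\bar a^j-\mathbf Ez^j|\le2qR^j\qquad\text{for }0\le j\le2K.\tag{7}$$

For $1\le j\le m$, the left side is at most $\mathbf E[|a|^j\mathbf 1\{|a|>R\}]\le qR^j$. For $j>m$, we have $\mathbf E|\bar a|^j\le R^{j-m}\mathbf Ea^m\le qR^j$. In that range we also have $\mathbf E|z|^j\le j^{(j-m)/2}\mathbf Ez^m\le qR^j$, because $2K\le R^2$. This proves (7).

Write $h_i(x)=\sum_jc_{ij}x^j$. The explicit formula for Hermite polynomials gives

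$$\sum_j|c_{ij}|R^j=\frac{\mathbf E(R+z)^i}{\sqrt{i!}}\le(R+\sqrt i)^i\le(2R)^i\qquad(i\le2K).$$

Together with (7), this yields $|\mathbf E_{\bar A}h_i|\le2q(2R)^i$ for $1\le i\le2K$. Hence

$$\chi^2_{2K}(U_\lambda\bar A)\le4q^2\sum_{i\ge1}4^{-i}\le2q^2\le1/n.$$

By (1), Theorem 3.2 applies to $\mu=\bar A^{\otimes n}$, and the proof is complete. ∎

## 4 Proof of Theorem 1.4

Fix $k,\ell,\rho,\eta$, and put $\sigma=\sqrt{1-\rho^2}$. Let $r\ge1$ and $Q$ be as in Section 3.1. All constants in this section depend only on $k,\ell,\rho,\eta$.

### 4.1 Reduction to Exact Moment Matching

We use a Gaussian version of a correction argument from [AGM03, OZ18]. For any $D$, put $\delta=3^D\chi_D(\mu)$, which we may assume is finite. By Fact 2.1(1), every polynomial $q$ of degree at most $D$ satisfies

$$|\mathbf E_\mu q-\mathbf E_\gamma q|\le\delta\|q\|_1.$$

By the Hahn–Banach theorem, there is a function $h$ with $|h|\le\delta$ and $\mathbf E_\gamma[hq]=\mathbf E_\mu q-\mathbf E_\gamma q$ for all such $q$. Then

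$$\mu'=\frac{\mu+(\delta-h)\gamma}{1+\delta}$$

is a probability distribution. It matches the Gaussian moments up to degree $D$, and $d_{TV}(\mu,\mu')\le\delta$. It therefore suffices to prove the bound $\eta$ when $\mu$ matches $D$ moments exactly.

### 4.2 Capping the Conditional Density

Let $Z=(Z_1,Z_1',\ldots,Z_r,Z_r')$ consist of independent standard Gaussian vectors. For $X\in\mathbb R^N$ define

$$G_{X,Z}(t)=p\Big(\rho X+\frac{\sigma}{\sqrt r}\sum_{i=1}^r(Z_i\cos t_i+Z_i'\sin t_i)\Big).$$

Let $L_{X,Z}$ be its law under uniform $t$. Averaging $L_{X,Z}$ over $Z$ and $X\sim\mu$ gives $p(U_\rho\mu)$. Averaging over $Z$ and $X\sim\gamma$ gives $p(\gamma)$.

Let $J(t)=\det(\partial G^\top\partial G)^{1/2}$ be the $r$-dimensional Jacobian of $G=G_{X,Z}$. Define

$$f(X,Z,y)=(2\pi)^{-r}\sum_{t:\ G(t)=y,\ J(t)>0}\frac1{J(t)}.$$

Below, $dy$ denotes $r$-dimensional Hausdorff measure on $p(\mathbb R^N)$. That set is semialgebraic of dimension $r$, so the measure is $\sigma$-finite.

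By the area formula [EG15], $f(X,Z,y)\,dy$ is the part of $L_{X,Z}$ that comes from $\{J>0\}$. In particular, $f\,dy\le L_{X,Z}$ for every $X$ and $Z$. When $X$ is Gaussian, equality holds almost surely. Indeed, for each fixed $t$ the point and its $r$ tangent vectors are jointly a nondegenerate Gaussian, and $Q\not\equiv0$.

Put $\bar f(Z,y)=\mathbf E_{X\sim\gamma}f(X,Z,y)$. For almost every $Z$ we have $\int\bar f\,dy=1$.

**Lemma 4.1.** *There is a constant $\Lambda$ such that*

$$\mathbf E_{X\sim\gamma,\,Z}\int(f-\Lambda\bar f)_+\,dy\le\eta/2.$$

*Proof.* Let $\tau\in(0,1)$, and let $X_0,g,a$ be independent standard Gaussians. Put

$$X=\sqrt{1-\tau^2}\,X_0+\tau g,\qquad X'=\sqrt{1-\tau^2}\,X_0+\tau a.$$

We apply Proposition 3.3 with $B=\rho\tau I$, a Gaussian latent distribution, and $\lambda=1$. Take $Y_0,Y_i,Y_i'$ to be $X_0,Z_i,Z_i'$ multiplied by $\sqrt{1-\rho^2\tau^2}$. Take the noise parameter of the proposition to be $\sigma/\sqrt{1-\rho^2\tau^2}$, which lies in $[\sigma,1]$. The two laws in the proposition are then $L_{X,Z}$ and $L_{X',Z}$. For a sufficiently small constant $\tau$ we obtain

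$$\mathbf E\int|f(X,Z,y)-f(X',Z,y)|\,dy\le2CK^2(\tau/\sigma)^{2/7}\le\eta/2.\tag{8}$$

Set $\Lambda=2^{2/\tau^2}$. The vectors $X$ and $X'$ have correlation $1-\tau^2$. If $\gamma(S)\le1/\Lambda$, then Fact 2.1(3) gives $\Pr[X\in S,\ X'\in S]\le\gamma(S)/2$. Consequently,

$$\Pr[\mathbf 1_S(X)\ne\mathbf 1_S(X')]\ge\gamma(S).\tag{9}$$

Fix $Z$ and $y$ with $\bar f(Z,y)<\infty$. For each $\zeta>\Lambda\bar f$, Markov's inequality shows that $S_\zeta=\{X:f(X,Z,y)>\zeta\}$ has Gaussian measure at most $1/\Lambda$. Integrating (9) over these $\zeta$ gives

$$\mathbf E_X(f-\Lambda\bar f)_+\le\mathbf E_{X,X'}|f(X,Z,y)-f(X',Z,y)|.$$

Integrate over $y$, average over $Z$, and use (8). ∎

### 4.3 Moment Matching Preserves the Level Sets

**Lemma 4.2.** *There is a constant $D$ such that the following holds. If $\mu$ matches the Gaussian moments up to degree $D$, then for all $Z$, $y$ and $\zeta\ge0$,*

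$$|\mu(S_\zeta)-\gamma(S_\zeta)|\le\frac{\eta}{2\Lambda},\qquad\text{where }S_\zeta=\{X:f(X,Z,y)>\zeta\}.$$

*Proof.* The map $G_{X,Z}$ is described by at most $\ell(2k+1)^r$ trigonometric coefficients. For fixed $Z$, each coefficient is a polynomial in $X$ of degree at most $k$.

Regard the torus as a product of unit circles. The solutions of $G(t)=y$ with $J(t)>0$ are isolated, and they form a semialgebraic family indexed by the coefficients and $y$. Their number is therefore bounded by a constant depending only on $k$ and $\ell$ [BCR98]. The condition $f>\zeta$ says that there are distinct such solutions whose values of $1/J$ sum to more than $(2\pi)^r\zeta$. This is a first-order formula in the coefficients, $y$ and $\zeta$. It does not depend on $N$ or $p$, apart from the value of $r\le\ell$.

By the Tarski–Seidenberg theorem [BCR98], there are constants $M_1$ and $K_1$ with the following property. Membership in $S_\zeta$ is determined by the signs of at most $M_1$ polynomials $q_i(X)$, each of degree at most $K_1$. Discard any $q_i$ that vanishes identically.

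Choose $D$ from Fact 2.3 for degree $M_1K_1$ and error $\eta'=\eta/(2^{M_1+4}\Lambda)$. Let $q=\prod_iq_i$. Applying that fact to $q$ and $-q$ gives $\mu(q=0)\le2\eta'$, while $\gamma(q=0)=0$.

Outside $\{q=0\}$, Fourier expansion in the signs of the $q_i$ gives

$$\mathbf 1_{S_\zeta}=\sum_Ic_I\,\mathrm{sgn}\Big(\prod_{i\in I}q_i\Big),\qquad|c_I|\le1.$$

Here $I$ ranges over subsets of the indices, and $\mathrm{sgn}$ takes values $\pm1$ with $\mathrm{sgn}(0)=1$. The expectation of each sign differs by at most $2\eta'$ between $\mu$ and $\gamma$. On $\{q=0\}$, the two sides differ by at most $2^{M_1}+1$. The total error is at most $2^{M_1+3}\eta'=\eta/(2\Lambda)$. ∎

### 4.4 Completing the Proof

Let $D$ be as in Lemma 4.2, and let $\mu$ match the Gaussian moments up to degree $D$. For all $Z$ and $y$ with $\bar f(Z,y)<\infty$,

$$\mathbf E_{X\sim\mu}f\ \ge\ \int_0^{\Lambda\bar f}\mu(S_\zeta)\,d\zeta\ \ge\ \int_0^{\Lambda\bar f}\gamma(S_\zeta)\,d\zeta-\frac\eta2\,\bar f\ =\ \bar f-\mathbf E_{X\sim\gamma}(f-\Lambda\bar f)_+-\frac\eta2\,\bar f.$$

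Integrate over a Borel set $E\subseteq\mathbb R^\ell$ and average over $Z$. Using $f\,dy\le L_{X,Z}$ and Lemma 4.1, we obtain

$$\Pr_{x\sim U_\rho\mu}[p(x)\in E]\ \ge\ \Pr_{x\sim\gamma}[p(x)\in E]-\eta.$$

This holds for every $E$, so the total variation distance is at most $\eta$. Together with Section 4.1, this proves Theorem 1.4. ∎

## Appendix A: Application to Sparse PCA

*Proof of Corollary 1.6.* The alternative distribution is $\mathcal M_{A,v}^{\otimes n}$ with $A=\mathcal N(0,1+\beta)$. We verify the two hypotheses of Theorem 3.2 for $B=I_n\otimes v$.

Let $v'$ be an independent copy of $v$, and let $O$ be the size of the intersection of their supports. The $i$-th factorial moment of $O$ is at most $(s^2/d)^i$. The moments of $O$ are therefore at most those of a Poisson variable with mean $s^2/d$, which gives $\mathbf EO^j\le(s^2/d+j)^j$.

Given $O$, the quantity $s\langle v,v'\rangle$ is a sum of $O$ independent signs. Hence, for $j\le K$,

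$$\mathbf E\langle v,v'\rangle^{2j}\le s^{-2j}(2j)^j\,\mathbf EO^j\le\left(\frac{4K^2}{\min(d,s^2)}\right)^j.$$

By Claim 3.7, $B$ is $\nu$-weak with $\nu^4=4K^2/\min(d,s^2)$.

Next choose $\lambda^{-4}=1+2n\beta^2$. Then $U_\lambda A=\mathcal N(0,1+\lambda^2\beta)$ and $\lambda^4\beta^2\le1/(2n)$. The $\chi^2$-divergence of this Gaussian from $\mathcal N(0,1)$ is $(1-\lambda^4\beta^2)^{-1/2}-1$. By (1),

$$1+\chi^2_{2K}(U_\lambda A^{\otimes n})\le\Big(1-\frac1{2n}\Big)^{-n/2}\le\sqrt2.$$

Theorem 3.2 now bounds the expected distance by

$$CK^2\left(\frac{4K^2(1+2n\beta^2)}{\min(d,s^2)}\right)^{1/14},$$

which gives the corollary after enlarging $C$. ∎
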